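\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cR}{\mathcal R}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}

\title{Deterministic Mincut by Resampling a Tree Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Li's theorem (STOC 2021) that a mincut of a weighted, undirected graph can be found deterministically in $m^{1+o(1)}$ time. The proof even gives near-linear time, and it uses no expander decomposition, flow computation or graph sparsifier. We derandomize the choice of a few trees from a greedy tree packing by divide and conquer. The trees chosen from the two halves of the packing describe all the relevant cuts compactly, and this description lets us draw a new, smaller sample from the whole packing. The only results we import are Karger's algorithm for $2$-respecting cuts and two classical data structures.
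\end{abstract}

\section{Introduction}

The mincut problem asks for the cheapest way to disconnect a weighted, undirected graph with $n$ vertices and $m$ edges. The classical deterministic algorithms, such as those of Nagamochi and Ibaraki~\cite{NI92} and of Hao and Orlin~\cite{HO94}, take $\tO(mn)$ time.\footnote{The notation $\tO(\cdot)$ suppresses powers of $\log n$.} Karger~\cite{Kar00} reached $O(m\log^3n)$ time with randomization and asked whether a deterministic algorithm could also be near-linear. Kawarabayashi and Thorup~\cite{KT19} found one for simple graphs.

For weighted graphs, Li and Panigrahi~\cite{LP20} reduced the problem to polylogarithmically many max-flow calls. Li~\cite{Li21} then obtained $m^{1+o(1)}$ time by derandomizing Karger's skeleton graph. His proof builds a hierarchy of boundary-linked expander decompositions and combines two sparsifiers, one for unbalanced cuts and one for balanced cuts. Henzinger, Li, Rao and Wang~\cite{HLRW24} improved the time to $\tO(m)$ by replacing the hierarchy with a clustering based on local flows and uncrossing. A third route is to run the reduction of~\cite{LP20} with the deterministic almost-linear max-flow algorithm of~\cite{BCK23}. Two recent preprints~\cite{GH26,Lin26} announce deterministic linear time. We have not examined their proofs, and nothing here depends on them.

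Our aim is a simple proof rather than a better running time. We prove the following, which contains the main theorem of~\cite{Li21}. We make no effort to lower the exponent.

\begin{theorem}\label{thm:main}
A mincut of a connected, undirected graph with positive edge weights can be computed deterministically in $O(m\log^{13}n)\le m^{1+o(1)}$ time.
\end{theorem}

\subsection{Our Techniques}

A greedy tree packing is a long sequence of spanning trees that cross each mincut at most $5/2$ times on average. A random tree of the sequence therefore crosses a given mincut at most twice with constant probability, and from such a tree Karger's dynamic program finds a mincut. The packing can be computed deterministically, as a list of $\tO(m)$ edge insertions and deletions. So the only step to derandomize is the choice of a few trees. The usual tool, a pessimistic estimator, needs a compact description of the cuts to be protected. Finding that description is the hard part of~\cite{Li21,HLRW24}.

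\paragraph{Trees describe cuts.}
List the vertices along an Euler tour of a tree. Any cut that crosses the tree at most twice is a disjoint union of $O(\log^2n)$ \emph{rectangles}, where a rectangle is the set of edges between two dyadic intervals of the list. Suppose we knew a few trees such that every cut of low average crossing meets one of them at most twice. Then an estimator with one term per rectangle would protect all these cuts. This looks circular, since such trees are what we are trying to find.

\paragraph{Breaking the circle.}
If a cut has low average crossing on the whole sequence, then the same is true on one of the two halves. So we solve both halves recursively, and obtain $t$ trees from each. We use these $2t$ trees \emph{only to define the rectangles}, and then choose $t$ trees afresh from the whole sequence. The sample size needed grows only logarithmically with the number of rectangles, so a polylogarithmic $t$ suffices. Since we never sample from a sample, errors do not accumulate over the levels of the recursion.

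\paragraph{Earlier ideas.}
To our knowledge this recursion is new, but its ingredients are not. The greedy packing goes back to Young~\cite{You95} and Thorup and Karger~\cite{TK00}, and its fast implicit form is due to Chekuri and Quanrud~\cite{CQ17}. Chekuri, Quanrud and Torres~\cite{CQT20} apply divide and conquer to such a packing for randomized swap rounding. Pessimistic estimators are due to Raghavan~\cite{Rag88}, and Li~\cite{Li21} used them for mincut. Gawrychowski, Mozes and Weimann~\cite{GMW21} evaluate $2$-respecting cuts by rectangle queries. Closest to our sampling step is a recent preprint on Gomory--Hu trees~\cite{Gom26}. Within a reduction to max-flow, it runs multiplicative weights on rectangles to obtain $2$-respecting trees. In the cut-query model, Lee~\cite{Lee26} also uses one description of the mincuts to build a better one. Finally, our recursion resembles the merge-and-reduce construction of $\varepsilon$-approximations~\cite{CM96}, which does sample from samples.

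\subsection{Preliminaries}

The input is a connected graph $G=(V,E)$ with $n\ge2$ and positive weights $w$. We merge parallel edges and discard loops in linear time, so that $n-1\le m\le n^2/2$. We work on a word RAM in which weights can be added, subtracted and compared in constant time. The weights need not be polynomially bounded.

For $S\subseteq V$, let $\pt S$ be the set of edges with exactly one endpoint in $S$. It is a \emph{cut} if $\emptyset\ne S\ne V$, and $\la$ denotes the least weight of a cut. We identify a spanning tree $T$ with its edge set and write $\pt_TS=T\cap\pt S$. All algorithms below are deterministic.

\subsubsection{Karger's Approach}

A set $S$, or the cut $\pt S$, \emph{$2$-respects} a spanning tree $T$ if $|\pt_TS|\le2$.

\begin{theorem}[Karger~\cite{Kar00}]\label{thm:respect}
Given $G$ and a spanning tree $T$, the lightest cut of $G$ that $2$-respects $T$ can be found in $O(m\log^2n)$ time.
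\end{theorem}

We will draw the trees from a packing that is stored as follows.

\begin{definition}
A \emph{tree sequence} consists of spanning trees $T_1,\dots,T_q$ of $G$ and positive integer multiplicities $y_1,\dots,y_q$ with sum $n^{O(1)}$. The trees are given by $T_1$ and, for each $i\ge2$, the list $\Delta_i$ of edges deleted or inserted in passing from $T_{i-1}$ to $T_i$. The \emph{size} of the sequence is $s=n+q+\sum_i|\Delta_i|$.

For an interval $I\subseteq[q]=\{1,\dots,q\}$, write $y(I)=\sum_{i\in I}y_i$ and $\avg_If=\sum_{i\in I}y_if(i)/y(I)$. A set $S\subseteq V$ is \emph{light on $I$} if $\avg_I|\pt_{T_i}S|\le5/2$.
\end{definition}

The next theorem is essentially that of~\cite{CQ17}. Appendix~\ref{sec:packing} has a full proof of the form we need.

\begin{theorem}\label{thm:packing}
In $O(m\log^5n)$ time, we can compute a tree sequence of size $O(m\log n)$ such that $S^*$ is light on $[q]$ for every mincut $\pt S^*$.
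\end{theorem}

Our contribution is the following selection theorem.

\begin{theorem}\label{thm:select}
Given a tree sequence of size $s$, we can output $O(\log^3n)$ of its trees in $O(s\log^{12}n)$ time, such that every set that is light on $[q]$ $2$-respects one of them.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Apply Theorem~\ref{thm:select} to the sequence from Theorem~\ref{thm:packing}, run Theorem~\ref{thm:respect} on each selected tree, and return the lightest cut found. A mincut $2$-respects one of these trees, so the returned cut has weight $\la$. The time is dominated by the selection, which takes $O(m\log^{13}n)$.

\subsubsection{Data Structures}

An \emph{Euler tour} of a tree is a closed walk that traverses each edge exactly twice. We use two standard data structures.

\begin{theorem}[Euler tour trees~\cite{HK99,Tar97}]\label{thm:et}
An Euler tour of each tree of an $n$-vertex forest can be maintained in $O(\log n)$ time per edge insertion or deletion. Given a vertex, the position in the tour of one visit to that vertex can be found in $O(\log n)$ time.
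\end{theorem}

\begin{theorem}[Holm, de Lichtenberg and Thorup~\cite{HLT01}]\label{thm:msf}
Starting from $n$ isolated vertices, a minimum spanning forest can be maintained under edge insertions and deletions in $O(\log^4n)$ amortized time per operation.
\end{theorem}

\section{Unweighted Case}

This short section is an informal warm-up and is not used later. If $G$ is unweighted, the greedy packing has $N=O(\la\log n)$ trees. Since $\la n\le2m$, we have time to write all of them down.

Suppose that every set light on an interval $I$ $2$-respects one of $2t$ known trees. Each such cut is a union of $O(\log^2n)$ rectangles. We can let its average crossing rise from $5/2$ to anything below $3$, so we can afford a factor $1.1$ and an additive error $\eta=\Theta(1/\log^2n)$ on each rectangle. Now sample $t$ trees from $I$. By the Chernoff bound, the mean of $t$ independent bounded variables, each nonnegative with expectation $\mu$, exceeds $1.1\mu+\eta$ with probability $e^{-\Omega(\eta t)}$. The number of edges that a tree has in a rectangle is not bounded, but we may cap it at $3$, because we only ask whether a tree crosses the cut three times. Hence $t=\Theta(\log^3n)$ is enough for a union bound over all rectangles.

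Each edge lies in polylogarithmically many rectangles, so this sampling can be derandomized in $\tO(n|I|)$ time. One level of the recursion then costs $\tO(nN)=\tO(m)$. For weighted graphs only the accounting changes: on each interval we look only at the edges that enter or leave the tree during that interval.

\section{General Case}

We now prove Theorem~\ref{thm:select}. Fix a tree sequence and set
\[ h=\lceil\log_2n\rceil+1,\qquad t=10^6h^3 .\]

\subsection{Covers}

\begin{definition}
A set of indices $J\subseteq I$ is a \emph{cover} of the interval $I$ if every set that is light on $I$ $2$-respects $T_j$ for some $j\in J$.
\end{definition}

Our goal is a cover of $[q]$ of size at most $t$.

\begin{observation}\label{obs:union}
The set $\{i\}$ is a cover of the interval $\{i\}$. If $J_1$ and $J_2$ are covers of adjacent disjoint intervals $I_1$ and $I_2$, then $J_1\cup J_2$ is a cover of $I_1\cup I_2$.
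\end{observation}
\begin{proof}
An integer that is at most $5/2$ is at most $2$. An average over $I_1\cup I_2$ is a convex combination of the averages over $I_1$ and $I_2$, so a set that is light on the union is light on $I_1$ or on $I_2$.
\end{proof}

For an interval $I$, let $E_I$ be the set of edges that lie in some but not all of its trees. These are the edges in the lists $\Delta_i$ with $i-1,i\in I$. Let $s_I$ be $|I|$ plus the total length of those lists, and let $X_I$ be the set of endpoints of $E_I$. Thus $|E_I|\le s_I$ and $|X_I|\le2s_I$. A \emph{tour order} of $X_I$ for a tree $T$ is obtained by marking one visit to each vertex of $X_I$ on an Euler tour of $T$, and listing the vertices in the order of their marks.

The heart of the proof is that a cover can be shrunk.

\begin{lemma}\label{lem:shrink}
Suppose we are given an interval $I$, a cover $J$ of $I$ with $|J|\le2t$, and a tour order of $X_I$ for each $T_j$ with $j\in J$. Then we can compute a cover of $I$ of size at most $t$ in $O(s_I\log^{11}n)$ time.
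\end{lemma}

In the next two subsections, $I$, $J$ and the tour orders are fixed as in this lemma.

\subsection{Rectangles}

For each $j\in J$, number the vertices of $X_I$ as $0,1,2,\dots$ in the tour order for $T_j$. A \emph{block} is a range of numbers $[a2^\ell,(a+1)2^\ell)$, where $a\ge0$ and $0\le\ell<h$ are integers. Each vertex lies in $h$ blocks. Each range of consecutive vertices is a disjoint union of at most $2h$ blocks, at most two of each length. The \emph{rectangle} of two disjoint blocks is the set of edges of $E_I$ with one endpoint in each. Let $\cR$ be the list of the nonempty rectangles, taken over all $j\in J$.

An edge lies in at most $h^2$ rectangles for each $j$, and hence in at most $2th^2$ members of $\cR$. We build $\cR$ by listing the rectangles of each edge and sorting, which takes $O(th^2s_I\log n)$ time. Also,
\begin{equation}\label{eq:count}
|\cR|\le2th^2|E_I|\le10^6h^5n^2\le e^{14h},
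\end{equation}
where the last step uses $h\ge2$ and $\ln n\le h$.

\begin{lemma}\label{lem:rect}
If $S$ is light on $I$, then $E_I\cap\pt S$ is a disjoint union of at most $25h^2$ members of $\cR$.
\end{lemma}
\begin{proof}
Since $J$ is a cover, $S$ $2$-respects $T_j$ for some $j\in J$. An Euler tour of $T_j$ then crosses $\pt S$ at most four times. So the tour order for $T_j$ splits into at most five ranges, each contained in $S$ or in $V\setminus S$. Decompose these ranges into blocks. This partitions $X_I$ into $a$ blocks inside $S$ and $b$ blocks outside $S$, with $a+b\le10h$. Each edge of $E_I\cap\pt S$ lies in exactly one of the $ab\le25h^2$ rectangles formed by a block of each kind, and these rectangles contain no other edges.
\end{proof}

\subsection{Sampling Procedure}

For $R\in\cR$ and $i\in I$, define
\[ z_R(i)=\min\{3,|T_i\cap R|\}\qquad\text{and}\qquad\mu_R=\avg\nolimits_Iz_R .\]

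\begin{lemma}\label{lem:sample}
In $O(s_I\log^{11}n)$ time, we can choose $i_1,\dots,i_t\in I$, not necessarily distinct, such that every $R\in\cR$ satisfies
\[ \frac1t\sum_{k=1}^tz_R(i_k)\le1.1\,\mu_R+\frac1{200h^2}. \]
\end{lemma}
\begin{proof}
Keep a number $P_R$ for each $R\in\cR$, initially $1$. In step $k$, choose $i_k\in I$ to minimize $\sum_RP_Rz_R(i_k)$, and then update
\[ P_R\gets P_R\cdot\Bigl(1+\frac{z_R(i_k)-\mu_R}{100}\Bigr)\qquad\text{for all }R\in\cR .\]
All these factors are positive. The minimum of $\sum_RP_Rz_R(i)$ over $i\in I$ is at most its average $\sum_RP_R\mu_R$, so the estimator $\sum_RP_R$ never increases. By~\eqref{eq:count}, each $P_R$ ends at most $|\cR|\le e^{14h}$.

For $z,\mu\in[0,3]$ we have $(z-\mu)^2\le3(z+\mu)$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, it follows that
\[ \ln\Bigl(1+\frac{z-\mu}{100}\Bigr)\ge\frac{z-\mu}{100}-\frac{3(z+\mu)}{100^2}=\frac{0.97z-1.03\mu}{100}. \]
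Summing over the $t$ steps gives $0.97\sum_kz_R(i_k)-1.03\,t\mu_R\le100\ln P_R\le1400h$. Dividing by $0.97t$ and substituting $t=10^6h^3$ gives the claimed inequality.

For the running time, we \emph{scan} $I$ as follows. Start from the edges of $E_I$ in the first tree of $I$, which are those whose first change within $I$ is a deletion. Then apply the lists $\Delta_i$ in order while maintaining the counters $|T_i\cap R|$. Each change affects at most $2th^2$ counters, so a scan takes $O(th^2s_I)$ operations. One scan finds all the integers $y(I)\mu_R$: add up each $z_R$ over the stretches where it is constant, using prefix sums of the $y_i$. In step $k$, one scan maintains $\sum_RP_Rz_R(i)$ and finds $i_k$. A second scan, stopped at $i_k$, gives the values $z_R(i_k)$ for the update. In total there are $O(t^2h^2s_I)=O(s_I\log^8n)$ operations.

The arithmetic is exact. After $k$ steps the $P_R$ have the common denominator $(100\,y(I))^k$, and we store their numerators, which have $O(t\log n)$ bits. We only add, subtract and compare such integers, and multiply them by $O(\log n)$-bit integers. Each operation takes $O(t)=O(\log^3n)$ time.
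\end{proof}

\subsection{Combining Them Together}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Build $\cR$, run Lemma~\ref{lem:sample}, and return $\{i_1,\dots,i_t\}$. To see that this is a cover, let $S$ be light on $I$, and let $\cR_S$ be the rectangles given by Lemma~\ref{lem:rect}. Let $c$ be the number of edges of $\pt S$ that lie in every tree of $I$. For all $i\in I$,
\[ |\pt_{T_i}S|=c+\sum_{R\in\cR_S}|T_i\cap R|\ \ge\ c+\sum_{R\in\cR_S}z_R(i)=:g(i). \]
In particular, $c+\sum_{R\in\cR_S}\mu_R=\avg_Ig\le5/2$. Lemma~\ref{lem:sample} now gives
\[ \frac1t\sum_{k=1}^tg(i_k)\le c+1.1\sum_{R\in\cR_S}\mu_R+\frac{25h^2}{200h^2}\le1.1\cdot\frac52+\frac18<3 .\]
So $g(i_k)<3$ for some $k$. For this $k$, each $z_R(i_k)$ with $R\in\cR_S$ is below $3$ and therefore equals $|T_{i_k}\cap R|$. Hence $|\pt_{T_{i_k}}S|=g(i_k)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
We maintain a partition of $[q]$ into intervals, each with a cover of size at most $t$, starting from singletons. In each round, merge consecutive intervals in pairs, leaving the last one alone if their number is odd. By Observation~\ref{obs:union}, each merged interval $I$ has a cover $J$ of size at most $2t$, and we shrink it with Lemma~\ref{lem:shrink}. After $\lceil\log_2q\rceil=O(\log n)$ rounds we have a cover of $[q]$ of size at most $t$.

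To supply the tour orders for a round, make one pass through $T_1,\dots,T_q$ with Theorem~\ref{thm:et}, applying the deletions in each $\Delta_i$ before its insertions. On reaching an index $j$ in the cover $J$ of a merged interval $I$, sort $X_I$ by position in the current tour. The intervals of a round are disjoint, so $\sum_Is_I\le s$. The pass therefore takes $O(ts\log n)$ time, and the calls to Lemma~\ref{lem:shrink} take $O(s\log^{11}n)$ time. All rounds together take $O(s\log^{12}n)$ time, and one last pass writes out the selected trees.
\end{proof}

\appendix

\section{Greedy Tree Packing}\label{sec:packing}

This appendix proves Theorem~\ref{thm:packing}. The argument follows~\cite{You95,TK00,CQ17} and is included for completeness.

\paragraph{Integer capacities.}
Let $b$ be the weight of the lightest edge of a maximum-weight spanning tree. Every cut contains an edge of this tree, and the fundamental cut of its lightest edge contains no edge heavier than $b$. Hence $b\le\la\le mb$. Define
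\[ u(e)=\Bigl\lceil\frac{10m}b\min\{w(e),mb\}\Bigr\rceil\in\{1,\dots,10m^2\}\qquad\text{and}\qquad\Lambda=\frac{10m\la}b\in[10m,10m^2]. \]
We compute each $u(e)$ by binary search, and we use $\Lambda$ only in the analysis. Every cut has capacity $u(\pt S)\ge\Lambda$: either it contains an edge of capacity $10m^2$, or each of its edges has $u(e)\ge10m\,w(e)/b$. Every mincut has $u(\pt S^*)\le\Lambda+m\le1.1\Lambda$.

\paragraph{The packing.}
Let $M=\sum_eu(e)$ and $K=200\lceil\log_2M\rceil=O(\log n)$. Let $\ell(e)$ be the number of trees packed so far that contain $e$, and call $\kappa(e)=\lfloor\ell(e)/u(e)\rfloor$ the \emph{key} of $e$. In each step, pack the minimum spanning tree with respect to the keys, breaking ties by a fixed order of the edges. Stop as soon as some key reaches $K$. We have $\ell(e)\le Ku(e)$ throughout, so the number $N$ of steps is at most $KM=n^{O(1)}$.

To bound $N$ from below, imagine that each edge $e$ has $u(e)$ copies, used in round-robin order. Then every copy of $e$ has been used at least $\kappa(e)$ times, and the next copy in line has been used exactly $\kappa(e)$ times. Let $\Psi$ be the sum, over all copies of all edges, of $1.1$ raised to the number of uses. It starts at $M$ and ends at $1.1^K$ or more.

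Consider a step that packs the tree $T$, and put $c(e)=1.1^{\kappa(e)}$ with the keys before the step. For $\theta\ge0$, suppose that the edges with $c(e)\le\theta$ split $V$ into $p$ components. By Kruskal's algorithm, $T$ has exactly $p-1$ edges with $c(e)>\theta$. If $p\ge2$, then edges of total capacity at least $\Lambda$ leave each component, and they all have $c(e)>\theta$. So in all cases
\[ |\{e\in T:c(e)>\theta\}|\le\frac2\Lambda\,u(\{e\in E:c(e)>\theta\}). \]
Integrating over $\theta$ gives $c(T)\le\frac2\Lambda\sum_eu(e)c(e)\le2\Psi/\Lambda$. The step increases $\Psi$ by $0.1\,c(T)\le0.2\Psi/\Lambda$. Therefore
\[ 1.1^K\le Me^{0.2N/\Lambda}. \]
Since $\ln1.1>0.095$ and $\ln M\le0.005K$, this yields $N\ge0.45K\Lambda$. The average number of edges that a packed tree has in a mincut $\pt S^*$ is thus
\[ \frac1N\sum_{e\in\pt S^*}\ell(e)\le\frac{K\,u(\pt S^*)}N\le\frac{1.1}{0.45}<\frac52 .\]

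\paragraph{Implementation.}
Divide the steps into runs, ending a run whenever some key increases. The tree is constant during a run. Let $T_i$ be the tree of the $i$th run and $y_i$ the number of steps in it. The last display says that $S^*$ is light on this tree sequence.

There are at most $mK$ key increases, so $q\le mK$. We maintain the tree with Theorem~\ref{thm:msf}, and carry out a key increase by deleting the edge and reinserting it. Each deletion or insertion changes at most two edges of the forest, so $\sum_i|\Delta_i|\le4mK$. The sequence therefore has size $O(m\log n)$.

We process a whole run at once. Update $\ell(e)$ only when $e$ enters the tree, leaves the tree or changes its key, and record the step number at that moment. For a tree edge, this determines the step at which its key will next increase if it stays in the tree. Keep these step numbers in a heap, whose minimum is the end of the current run. At the end of a run, increase the keys of all the edges that are due, update the tree, and update the heap for the affected edges. This takes $O(mK)$ heap and forest operations in all, for a total time of $O(m\log^5n)$. \qed

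\end{document}
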